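\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\calc}{\mathcal C}
\newcommand{\cale}{\mathcal E}
\newcommand{\bfd}{\mathbf d}
\newcommand{\bfn}{\mathbf n}
\newcommand{\bfk}{\mathbf k}
\DeclareMathOperator{\link}{link}

\begin{document}

\title[Growing hierarchical models]{Growing hierarchical models\\ and their equivariant Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When some variables of a hierarchical model are given more and more states, the Hilbert series of the resulting toric rings assemble into one power series. Maraj and Nagel asked whether this series is rational whenever the growing variables form an independent set. We show that it need not be. Independence is equivalent to D-finiteness, while rationality for all numbers of states of the other variables holds exactly when no two growing variables are joined by a path. For the multigraded series we classify all rational and all algebraic cases.
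\end{abstract}
\maketitle

\section{Introduction}

A \emph{hierarchical model} is a log-linear model for discrete random variables whose sufficient statistic is the list of marginals indexed by the faces of a simplicial complex $\calc$. The lists that come from contingency tables form an affine semigroup, and its semigroup ring is the homogeneous coordinate ring of the model. The Hilbert function of this ring counts the possible values of the sufficient statistic for each sample size. In other words, it counts the fibers on which exact tests are carried out \cite{DS}.

We study how this count behaves when the variables in a set $T$ are given more and more states. If $T$ is a single variable, then Markov bases have bounded complexity, by work of Santos and Sturmfels \cite{SS} and of Ho\c sten and Sullivant \cite{HoS07} on higher Lawrence lifts. Hillar and Sullivant \cite{HiS} proved that Markov bases are finite up to symmetry whenever $T$ is \emph{independent}, meaning that no face of $\calc$ contains two of its elements.

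The enumerative counterpart of these theorems concerns the \emph{equivariant Hilbert series}, which is the generating function of the Hilbert series of all models in the family. Nagel and R\"omer \cite{NR} proved that it is rational when $|T|=1$, and Krone, Leykin and Snowden \cite{KLS} gave a second proof using automata. Maraj and Nagel \cite{MN21} introduced the series for general $T$ and raised the question of whether independence of $T$ makes it rational. They proved that it does when the facets of $\calc$ are pairwise disjoint, and later obtained further rational series from Segre products of regular languages \cite{MN23}.

This paper has two main results. The first answers the question of Maraj and Nagel in the negative and identifies what is true instead. The series is D-finite if and only if $T$ is independent (Theorem~\ref{t:main}). It is rational for all numbers of states of the remaining variables if and only if each connected component of $\calc$ contains at most one element of $T$ (Theorem~\ref{t:coarse}). The second result concerns the multigraded series, which also records the marginals of the variables that do not grow. For every complex and every choice of numbers of states, we determine whether this series is rational, algebraic, D-finite, or none of these (Theorem~\ref{t:main}). For the singly graded series with one prescribed choice of numbers of states, our results on rationality and algebraicity are not complete. What remains is stated at the end of Section~\ref{s:coarse}.

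Our first reduction resembles an idea from the classification of unimodular hierarchical models by Bernstein and O'Neill \cite[Section~3]{BO}. They consider a Lawrence lift of a matrix whose columns have been duplicated by a ghost vertex. They eliminate the duplicates and sort what is left into blocks indexed by subsets, so that the number of duplicates no longer matters. Independence of $T$ says precisely that each growing variable is a ghost vertex in the link of every other one. We eliminate the duplicates from all of the corresponding lifts at once (Proposition~\ref{p:ghost}), and both directions of our classification rest on this reduction. We also use the well-quasi-ordering argument of \cite{HiS}, the automata of \cite{KLS}, and a transcendence test of Flajolet \cite{Fl}.

\section{Background}\label{s:background}

Write $\NN=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. A \emph{table} on a set of discrete variables is an array of nonnegative integers indexed by their joint states. Its \emph{size} is the sum of its entries, and we often view a table of size $N$ as a multiset of $N$ samples. Its \emph{$F$-marginal} is obtained by summing out the variables outside $F$. Its \emph{$\calc$-marginal} is the list of its $F$-marginals over all faces $F$ of $\calc$, including the empty face.

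Paths, neighbors and components of $\calc$ are those of its $1$-skeleton. The faces of $\link_j(\calc)$ are the sets $F\not\ni j$ for which $F\cup\{j\}$ is a face. A \emph{ghost vertex} is an element of the ground set that lies in no face. Ghost vertices do not affect the set of marginals, so we assume that $\calc$ has none, although its links may.

\begin{defn}
An \emph{HM family} $(\calc,T,\bfd)$ consists of a complex $\calc$ on a ground set $B\sqcup T$ and a vector $\bfd\in\ZZ_{\ge1}^B$. The vertices in $T=[q]$ are \emph{growing} and those in $B$ are \emph{fixed}. For $\bfn\in\ZZ_{\ge1}^q$, let $M_\bfn$ be the set of $\calc$-marginals of tables in which $v\in B$ has states $[d_v]$ and $j\in T$ has states $[n_j]$. Write $|b|$ for the size of $b\in M_\bfn$. The Hilbert series of the toric ring of $M_\bfn$ and the \emph{equivariant Hilbert series} are
\[
H_\bfn(t)=\sum_{b\in M_\bfn}t^{|b|}\qquad\text{and}\qquad E(s,t)=\sum_\bfn H_\bfn(t)\,s^\bfn .
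\]
Take a variable $y_{F,\alpha}$ for each nonempty face $F\subseteq B$ and each joint state $\alpha$ of $F$, and put $y^b=\prod y_{F,\alpha}^{\,b_F(\alpha)}$. The \emph{multigraded series} is
\[
\cale(s,t,y)=\sum_\bfn\sum_{b\in M_\bfn}s^\bfn\,t^{|b|}\,y^b .
\]
\end{defn}

Thus $E$ is obtained from $\cale$ by setting every $y$-variable to $1$. We write $\Omega=\prod_{v\in B}[d_v]$ for the set of joint states of the fixed vertices, and $\omega_F$ for the restriction of $\omega\in\Omega$ to $F$. The set of neighbors of $j\in T$ is denoted $B_j$. Unless we say otherwise, $q\ge1$.

The following summarizes the earlier results that we extend. We will not use it.

\begin{thm}[{\cite{NR}, \cite[Theorem 3.5]{MN21}}]
The series $E$ is rational if $|T|=1$. It is also rational if $T$ is independent and the facets of $\calc$ are pairwise disjoint.
\end{thm}

\begin{example}\label{e:ci}
Let $\calc$ have facets $\{1,v\}$ and $\{v,2\}$, with $T=\{1,2\}$ and $d_v=2$. This model says that two variables are independent given a binary one. Here $H_\bfn=h_\bfn^2$, where $h_\bfn$ is the Hilbert series of the $n_1\times n_2$ independence model. Put $\alpha=1-t$. Then
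\[
\sum_\bfn h_\bfn s^\bfn=\frac{s_1s_2}{(1-s_1)(1-s_2)-t},\qquad\text{so}\qquad
\sum_{n_2}h_\bfn\,x^{n_2-1}=\frac{(1-x)^{n_1-1}}{(\alpha-x)^{n_1}} .
\]
Hence $E/(s_1s_2)$ is obtained from $1/\big((\alpha-x)(\alpha-x')-s_1(1-x)(1-x')\big)$ by keeping the terms with equal exponents in $x$ and $x'$ and putting $xx'=s_2$. This gives
\[
E=\frac{s_1s_2}{\sqrt{\big((1-t)^2-s_1+s_2-s_1s_2\big)^2-4s_2(1-t-s_1)^2}} .
\]
\end{example}

We will use two elementary properties of marginals.

\begin{obs}\label{o:glue}
Tables on $V_1$ and on $V_2$ with the same $(V_1\cap V_2)$-marginal are marginals of a common table on $V_1\cup V_2$. Indeed, their samples can be matched in pairs that agree on $V_1\cap V_2$.
\end{obs}

Next, a marginal determines which states of each growing vertex occur. Let $g_{\bfk,N}(y)$ be the sum of $y^b$ over those $b\in M_\bfk$ of size $N$ in which every state of every growing vertex occurs. Then for $N\ge1$,
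\begin{equation}\label{eq:poly}
[t^N]\,\cale=\sum_{\bfk\in[N]^q}g_{\bfk,N}(y)\prod_{j=1}^q\frac{s_j^{k_j}}{(1-s_j)^{k_j+1}},
\end{equation}
while $[t^0]\,\cale=\prod_j s_j/(1-s_j)$. In particular, we may regard $\cale$ as an element of $\QQ(s,y)[[t]]$.

A power series is \emph{algebraic} if it satisfies a nonzero polynomial equation with polynomial coefficients, and \emph{rational} if this equation can be taken to have degree one. It is \emph{D-finite} if, in each variable, it satisfies a nonzero linear differential equation with polynomial coefficients. A \emph{diagonal} keeps the terms in which some chosen variables have equal exponents and merges those variables into one. The \emph{Hadamard product} of $\sum a_Nt^N$ and $\sum b_Nt^N$ is $\sum a_Nb_Nt^N$.

\begin{thm}\label{t:closure}
The following hold over any field of characteristic zero.
\begin{enumerate}[(a)]
\item Algebraic series are D-finite. D-finite series are closed under sums, products, diagonals, and substitution of polynomials without constant term. The coefficients of a D-finite series in one variable satisfy a nonzero linear recurrence with polynomial coefficients \cite{L88,L89}.
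\item The Hadamard product of two rational series in one variable is rational \cite[Proposition~4.2.5]{EC1}.
\item The diagonal of a rational series in two variables is algebraic \cite[Theorem~6.3.3]{EC2}.
\end{enumerate}
\end{thm}

\begin{obs}\label{o:special}
Rationality, algebraicity and D-finiteness are each preserved when a variable $x$ is set to $c\in\QQ$, provided that $c=0$ or that the series has coefficients polynomial in $x$. To see this, divide the relevant equation by the largest power of $x-c$ that divides all of its coefficients, and then put $x=c$. In particular, each of these properties passes from $\cale$ to $E$.
\end{obs}

\section{Removing ghost vertices from several Lawrence lifts}\label{s:ghost}

In this section we reduce a family with $T$ independent to data of fixed size, and we derive all of our positive results. For a matrix $A$, let $G_pA=(A\ \cdots\ A)$ consist of $p$ copies of $A$. Let $\Lambda_nA$ be the higher Lawrence lift, which has $n$ copies of $A$ on its diagonal and a final row $(I\ \cdots\ I)$ of identity blocks.

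Suppose that $T$ is independent. Let $A_0$ send a table $x\in\NN^\Omega$ to its marginals on the faces contained in $B$. For $j\in T$, let $A_j$ send $x$ to its marginals on the faces of $\link_j(\calc)$. The other growing vertices are ghost vertices of this link. So the $\calc$-marginal of a table can be read off from its image under $\Lambda_{n_j}G_pA_j$, where $p=\prod_{i\ne j}n_i$. This holds for each $j$, and the next proposition removes all of the operations $G_p$ simultaneously.

We use words over the alphabet $\NN^\Omega$. The \emph{content} of a word is the sum of its letters. Let $W_\bfn$ be the semigroup of tuples $w=(w^1,\dots,w^q)$ of words of lengths $n_1,\dots,n_q$ that all have the same content, which we denote by $x(w)$.

\begin{prop}\label{p:ghost}
If $T$ is independent, then $M_\bfn$ is the image of $W_\bfn$ under the additive map
\[
\varphi(w)=\Big(A_0\,x(w),\ \big(A_jw^j_i\big)_{j\in T,\ i\in[n_j]}\Big).
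\]
\end{prop}

\begin{proof}
A word of length $n_j$ is the same thing as a table on $B\cup\{j\}$, and its content is the $B$-marginal of that table. So the marginals of any table on the sets $B\cup\{j\}$ form an element $w$ of $W_\bfn$. Every element of $W_\bfn$ arises in this way, by repeated use of Observation~\ref{o:glue}. Each face of $\calc$ lies in some $B\cup\{j\}$, so the $\calc$-marginal of the table is $\varphi(w)$.
\end{proof}

\begin{prop}\label{p:formula}
Suppose that $T$ is independent. There are an integer $m\ge0$ and rational power series $\Phi_{I,j}(s_j,z)=\sum_{x\in\NN^\Omega}\Phi_{I,j,x}(s_j)\,z^x$, for $I\subseteq[m]$ and $j\in T$, such that
\begin{equation}\label{eq:formula}
\cale=\sum_{I\subseteq[m]}(-1)^{|I|}\sum_{x\in\NN^\Omega}\Big(\prod_{j\in T}\Phi_{I,j,x}(s_j)\Big)\,t^{|x|}\,y^{A_0x}.
\end{equation}
Consequently $\cale$ is D-finite, and it is rational if $|T|=1$.
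\end{prop}

\begin{proof}
For words $a$ and $a'$, write $a\preceq a'$ if there is a strictly increasing map $\iota$ of positions with $a_i\le a'_{\iota(i)}$ entrywise for all $i$. Order $W=\bigsqcup_\bfn W_\bfn$ by applying $\preceq$ in each of the $q$ components. By Dickson's lemma and Higman's lemma \cite{Hig}, every subset of $W$ has finitely many minimal elements, and each of its elements lies above one of them.

View $W_\bfn$ as a set of integer vectors, and choose the lexicographically least element of each fiber of $\varphi$. Let $\mathcal D\subseteq W$ be the set of chosen elements, over all $\bfn$. By Proposition~\ref{p:ghost}, $\cale$ is the generating function of $\mathcal D$.

We claim that $w\preceq w'$ and $w\notin\mathcal D$ imply $w'\notin\mathcal D$. Write $w'=\iota(w)+e$, where $\iota(w)$ is obtained by inserting zero letters into $w$ and $e$ is nonnegative. The words of $e$ have equal contents, so $e\in W$. There is a tuple $\tilde w$ that is lexicographically smaller than $w$ and has $\varphi(\tilde w)=\varphi(w)$. Then $\iota(\tilde w)+e$ is lexicographically smaller than $w'$ and lies in the same fiber, which proves the claim.

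Let $p_1,\dots,p_m$ be the minimal elements of $W\setminus\mathcal D$. By the claim, $\mathcal D$ consists of the elements of $W$ that lie above none of them. Let $\Phi_{I,j}$ count the nonempty words $a$ with $a\succeq p_l^j$ for all $l\in I$, where $s_j$ marks length and $z$ marks content. Inclusion--exclusion now gives \eqref{eq:formula}.

To see that $\Phi_{I,j}$ is rational, read a word from left to right and match each $p_l^j$ greedily. The lengths of the matched prefixes are the states of a finite automaton. Let $c$ exceed all entries of all the $p_l^j$. The effect of a letter depends only on its entrywise minimum with $c$. The letters for which this minimum is a given vector $x$ have generating function $z^x\prod_{\omega:\,x_\omega=c}(1-z_\omega)^{-1}$. So the transfer matrix $\Theta(z)$ has rational entries, and $\Phi_{I,j}$ is an entry of $s_j\Theta(1-s_j\Theta)^{-1}$.

Finally, give each $j$ its own copy $z^{(j)}$ of the variables $z$. The inner sum in \eqref{eq:formula} is obtained from $\prod_j\Phi_{I,j}(s_j,z^{(j)})$ by taking, for each $\omega$, the diagonal in $z_\omega^{(1)},\dots,z_\omega^{(q)}$, and then substituting $t\prod_Fy_{F,\omega_F}$ for $z_\omega$. It is D-finite by Theorem~\ref{t:closure}(a). If $q=1$, then no diagonal is taken and it is rational.
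\end{proof}

We end the section with two ways of combining families. The first is the Segre product, which is also the mechanism behind the results of \cite{MN21,MN23}. Here we allow a family to have no growing vertex. Its series $\cale$ is then the multigraded Hilbert series of a single toric ring, which is rational.

\begin{prop}\label{p:ops}
Suppose that $\calc=\calc_1\cup\calc_2$, and that the multigraded series $\cale_1$ and $\cale_2$ of the two subfamilies are rational.
\begin{enumerate}[(a)]
\item If $\calc_1$ and $\calc_2$ have no common vertex, then $\cale$ is rational.
\item If their only common vertex is a fixed vertex $v$ with $d_v=2$, then $\cale$ is algebraic.
\end{enumerate}
\end{prop}

\begin{proof}
Put $k=\QQ(s,y)$. By Observation~\ref{o:glue}, a $\calc$-marginal is a pair consisting of a $\calc_1$-marginal and a $\calc_2$-marginal that agree on the common vertices. In case (a) this only says that their sizes are equal. So $\cale$ is the Hadamard product of $\cale_1$ and $\cale_2$ in $k[[t]]$, and Theorem~\ref{t:closure}(b) applies.

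In case (b), replace $y_{v,1}$ by $zy_{v,1}$ in $\cale_1$, and put $y_{v,1}=1/z$ and $y_{v,2}=1$ in $\cale_2$. The Hadamard product $R(t,z)$ of the resulting series in $k(z)[[t]]$ is rational, and $\cale$ is its constant term in $z$. The coefficient of $t^N$ in $R$ is a Laurent polynomial in $z$ with exponents at least $-N$. Hence $R(tz,z)$ is a rational series in $k[[t,z]]$ whose diagonal is $\cale$. Now apply Theorem~\ref{t:closure}(c).
\end{proof}

\section{The classification}\label{s:classification}

In this section we find the obstructions that match the results of Section~\ref{s:ghost}, and then we state the classification. The first obstruction is an edge between growing vertices.

\begin{prop}\label{p:edge}
If $T$ is not independent, then $E$ is not D-finite.
\end{prop}

\begin{proof}
Write $H_n$ for $H_{(n,\dots,n)}$, and let $\delta_n$ be the order of its pole at $t=1$. This order is the rank of the semigroup $M_{(n,\dots,n)}$. The marginal on an edge inside $T$ can be any $n\times n$ table, so $\delta_n\ge n^2$.

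Suppose that $E$ is D-finite. Its differential equations in the variables $s_j$ show that it is also D-finite as a series in $s$ over the field $\QQ(t)$. Taking the diagonal in $s_1,\dots,s_q$, we obtain from Theorem~\ref{t:closure}(a) a recurrence $\sum_{i=0}^rc_i(n,t)H_{n+i}=0$ with $c_i\in\QQ[n,t]$ and $c_r\neq0$. For large $n$, the polynomial $c_r(n,t)\in\QQ[t]$ is nonzero, so it vanishes at $t=1$ to order at most $\deg_tc_r$. Therefore $\delta_{n+r}\le\max_{i<r}\delta_{n+i}+\deg_tc_r$. This gives $\delta_n=O(n)$, a contradiction.
\end{proof}

From now until Theorem~\ref{t:main}, we assume that $T$ is independent. The remaining obstructions are subsets of $\Omega$. For $Z\subseteq\Omega$ and $F\subseteq B$, put $Z_F=\{\omega_F:\omega\in Z\}$.

\begin{defn}
A nonempty set $Z\subseteq\Omega$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item it contains every $\omega\in\Omega$ such that $\omega_F\in Z_F$ for all faces $F\subseteq B$, and
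\item for each $j\in T$, all fibers of the restriction $Z\to Z_{B_j}$ have the same size.
\end{enumerate}
Let $U_j$ be the space of real functions on $Z$ that have sum zero and depend only on $\omega_{B_j}$. The \emph{overlap} of $Z$ is
\[
\kappa(Z)=\sum_j\dim U_j-\dim\sum_jU_j .
\]
Let $E_Z$ be obtained from $\cale$ by setting $y_{F,\alpha}=1$ if $\alpha\in Z_F$, and $y_{F,\alpha}=0$ otherwise.
\end{defn}

By (i), the series $E_Z$ counts the marginals of tables whose $B$-marginal is supported on $Z$. The set $\Omega$ is admissible, and $E_\Omega=E$.

For a table $x\in\NN^Z$, let $\mu_j(x)$ be its $B_j$-marginal. The vectors $(A_0x,\mu_1(x),\dots,\mu_q(x))$ form an affine semigroup $\Sigma$. Let $\Sigma_N$ be the set of its elements of size $N$. Using multinomial coefficients, define
\[
\ell_Z(N)=\sum_{(b,\mu_1,\dots,\mu_q)\in\Sigma_N}\ \prod_{j=1}^q\binom N{\mu_j}
\qquad\text{and}\qquad L_Z(u)=\sum_{N\ge0}\ell_Z(N)u^N .
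\]

\begin{lemma}\label{l:words}
If $E_Z$ is rational, then so is $L_Z$. If $E_Z$ is algebraic, then so is $L_Z$.
\end{lemma}

\begin{proof}
Put $\sigma=\prod_j(1-s_j)$. By \eqref{eq:poly}, the series $\sigma E_Z(s,\sigma u)$ lies in $\ZZ[s][[u]]$. At $s=(1,\dots,1)$, its coefficient of $u^N$ counts those marginals of size $N$ counted by $E_Z$ in which each growing vertex has $N$ states, each occurring once. By Observation~\ref{o:special}, it suffices to show that there are $\ell_Z(N)$ of them.

In the notation of Proposition~\ref{p:ghost}, each letter $w^j_i$ is now a single sample $\omega\in Z$. The vector $A_jw^j_i$ determines $\omega_{B_j}$ and is determined by it. So such a marginal consists of a vector $b$ together with, for each $j$, a sequence of $N$ elements of $Z_{B_j}$. These data occur if and only if some $x\in\NN^Z$ has $A_0x=b$ and, for each $j$, has $B_j$-marginal equal to the frequency vector of the $j$th sequence. Indeed, given such an $x$, we may list its samples in a suitable order separately for each $j$. There are $\binom N{\mu_j}$ sequences with frequency vector $\mu_j$, and the count follows.
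\end{proof}

\begin{example}
For the family of Example~\ref{e:ci} we get $\ell_\Omega(N)=\sum_a\binom Na^2=\binom{2N}N$ and $\kappa(\Omega)=1$. If instead $d_v=3$, then $\ell_\Omega(N)=\sum\binom N{a,b,c}^2$ and $\kappa(\Omega)=2$. If three growing leaves are attached to one binary vertex, then $\ell_\Omega(N)=\sum_a\binom Na^3$ and again $\kappa(\Omega)=2$. The first of these sequences has an algebraic generating function. We will see that the other two do not.
\end{example}

The next lemma is a form of Flajolet's test \cite{Fl}.

\begin{lemma}\label{l:test}
Let $L=\sum\ell(N)u^N\in\QQ[[u]]$ satisfy $\ell(N)\sim\gamma\rho^NN^\alpha$, where $\gamma\neq0$, $\rho$ is a positive integer and $\alpha\in\frac12\ZZ$. If $L$ is rational, then $\alpha\in\ZZ$. If $L$ is algebraic, then $\gamma$ is an algebraic number when $\alpha\in\ZZ$, and $\gamma\sqrt\pi$ is an algebraic number when $\alpha\notin\ZZ$.
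\end{lemma}

\begin{proof}
Applying $u\,d/du$ several times, we may assume that $\alpha\ge0$. Then
\[
L(u)\sim\gamma\,\Gamma(\alpha+1)(1-\rho u)^{-\alpha-1}
\]
as $u$ increases to $1/\rho$. A rational function has poles of integer order, and the Puiseux expansions of an algebraic function over $\QQ(u)$ at $1/\rho$ have algebraic coefficients. Finally, $\Gamma(\alpha+1)$ lies in $\QQ$ if $\alpha\in\ZZ$, and in $\QQ\sqrt\pi$ otherwise.
\end{proof}

\begin{prop}\label{p:overlap}
Let $Z$ be admissible. If $E_Z$ is rational, then $\kappa(Z)=0$. If $E_Z$ is algebraic, then $\kappa(Z)\le1$.
\end{prop}

\begin{proof}
Put $m_j=|Z_{B_j}|$, $\rho=\prod_jm_j$ and $e=\dim\sum_jU_j$. Then $\kappa:=\kappa(Z)$ equals $\sum_j(m_j-1)-e$. We will find an integer $D$ and a positive algebraic number $\gamma$ such that
\begin{equation}\label{eq:asymp}
\ell_Z(N)\sim\gamma\,\pi^{-\kappa/2}\rho^NN^{D-\kappa/2}.
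\end{equation}
Since $\pi$ is transcendental, Lemmas~\ref{l:words} and~\ref{l:test} then finish the proof.

Let $\mathcal L$ be the group and $\mathcal K$ the real cone generated by $\Sigma$, and let $p$ be the projection onto the coordinates $\mu=(\mu_1,\dots,\mu_q)$. As linear functions of $x$, these coordinates span the constant functions on $Z$ together with $\sum_jU_j$. So $p(\mathcal L)$ has rank $e+1$, and its elements of size $N$ form a coset $\mathcal M_N$ of a lattice $\mathcal M_0$ of rank $e$. Let $D$ be the rank of $\mathcal L\cap\ker p$.

The uniform distribution on $Z$ gives a rational point in the relative interior of $\mathcal K$. Let $\bar\mu$ be its image under $p$. By (ii), each $\bar\mu_j$ is uniform. The fiber $P=\mathcal K\cap p^{-1}(\bar\mu)$ is a rational polytope of dimension $D$. Its volume $\phi$ relative to $\mathcal L\cap\ker p$ is therefore a positive rational number.

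Call $\mu\in\mathcal M_N$ \emph{central} if $\|\mu-N\bar\mu\|\le N^{3/5}$, and let $f(\mu)=|\Sigma\cap p^{-1}(\mu)|$. As for any affine semigroup, there is an element $b^*\in\Sigma$ with $b^*+(\mathcal L\cap\mathcal K)\subseteq\Sigma$; see \cite[Chapter~2]{BG}. So $f(\mu)$ lies between the numbers of points of $\mathcal L$ in the fibers of $\mathcal K$ over $\mu-p(b^*)$ and over $\mu$. For central $\mu$, both fibers converge to $P$ after scaling by $1/N$, because $\bar\mu$ lies in the relative interior of $p(\mathcal K)$. Hence, uniformly for central $\mu$,
\[
f(\mu)=(\phi+o(1))N^D .
\]
Put $R(\xi)=\sum_jm_j\|\xi_j\|^2$. Stirling's formula gives, again uniformly for central $\mu$,
\[
\prod_j\binom N{\mu_j}=(1+o(1))\,\rho^N\exp\Big(-\frac{R(\mu-N\bar\mu)}{2N}\Big)\prod_jm_j^{m_j/2}(2\pi N)^{(1-m_j)/2}.
\]
The sum of the exponential factors over all central $\mu$ is a Riemann sum for a Gaussian integral. It is asymptotic to $(2\pi N)^{e/2}\Delta^{-1/2}$, where the positive integer $\Delta$ is the determinant of the Gram matrix of $R$ on a basis of $\mathcal M_0$. So the contribution of the central $\mu$ to $\ell_Z(N)$ has the form \eqref{eq:asymp}.

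For the other $\mu$ we have $f(\mu)\le(N+1)^{|Z|}$. By Hoeffding's inequality, their products of multinomial coefficients sum to $O(\rho^N\exp(-cN^{1/5}))$ for some $c>0$. Their contribution is therefore negligible.
\end{proof}

\begin{thm}\label{t:main}
Let $(\calc,T,\bfd)$ be an HM family with $d_v\ge2$ for all $v\in B$.
\begin{enumerate}[(a)]
\item Each of $E$ and $\cale$ is D-finite if and only if $T$ is independent.
\item The series $\cale$ is rational if and only if no two growing vertices are joined by a path.
\item The series $\cale$ is algebraic but not rational if and only if exactly one pair of growing vertices is joined by a path, and some fixed vertex $v$ with $d_v=2$ lies on every path between them.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Propositions~\ref{p:formula} and~\ref{p:edge} and Observation~\ref{o:special}.

If the condition in (b) holds, then each component of $\calc$ has at most one growing vertex. So $\cale$ is rational by Propositions~\ref{p:formula} and~\ref{p:ops}(a). Suppose that the condition in (c) holds for the pair $\{1,2\}$ and the vertex $v$. Let $V_1$ be the vertex set of the component of $\calc\setminus v$ that contains $1$. Let $\calc_1$ be the subcomplex induced on $V_1\cup\{v\}$, and let $\calc_2$ be the subcomplex induced on the complement of $V_1$. Both satisfy the condition in (b), so $\cale$ is algebraic by Proposition~\ref{p:ops}(b). That it is not rational will follow from the remaining direction of (b).

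For the converses, assume that $\cale$ is algebraic. Then $T$ is independent by (a). Observation~\ref{o:special} and Proposition~\ref{p:overlap} show that every admissible set has overlap at most $1$, and has overlap $0$ if $\cale$ is rational.

Let $Q_1,\dots,Q_r$ be the components of the subcomplex induced on $B$. Let $a_i$ be the number of growing vertices with a neighbor in $Q_i$, and put $a=\sum_i\max(a_i-1,0)$. If $a=0$, then no two growing vertices are joined by a path. If $a=1$, then exactly one pair is. Let $Z\cong\{1,2\}^r$ be the set of all $\omega$ that are constant on each $Q_i$, with value $1$ or $2$. The vertices and edges in $B$ give condition (i). Each restriction $Z\to Z_{B_j}$ is a coordinate projection, which gives (ii). Let $\chi_i$ be the function on $Z$ that is $1$ or $-1$ according to the value on $Q_i$. These functions are linearly independent, and $\chi_i$ lies in $a_i$ of the spaces $U_j$. Hence $\kappa(Z)\ge a$. So $a\le1$, and $a=0$ if $\cale$ is rational. This proves (b).

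It remains to treat the case $a=1$. Let $\{1,2\}$ be the pair joined by a path. The inner vertices of all paths from $1$ to $2$ lie in one component $Q_i$, and no other growing vertex has a neighbor in $Q_i$. Suppose, for a contradiction, that no $v$ with $d_v=2$ lies on all of these paths. In the $1$-skeleton, replace each $v\in Q_i$ with $d_v\ge3$ by two copies with the same neighbors. No single vertex separates $1$ from $2$ in the new graph, so Menger's theorem gives two internally disjoint paths between them. Let $P,P'\subseteq Q_i$ be the images of their sets of inner vertices. Each of $P$ and $P'$ is connected and meets both $B_1$ and $B_2$, and $d_v\ge3$ for all $v\in P\cap P'$.

Let $(\epsilon,\epsilon')$ range over $\{0,1\}^2$, omitting $(1,1)$ if $P\cap P'\ne\emptyset$. Let $Z'$ consist of the corresponding states
\[
\omega_v=\begin{cases}
1+\epsilon & v\in P\setminus P',\\
1+\epsilon' & v\in P'\setminus P,\\
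1+\epsilon+2\epsilon' & v\in P\cap P',\\
1 & \text{otherwise.}
\end{cases}
\]
The bit $\epsilon$ can be read from any vertex of $P$, and $\epsilon'$ from any vertex of $P'$. Suppose that some $\omega\in\Omega$ agrees with an element of $Z'$ on each vertex and on each edge in $B$. By connectedness, all vertices of $P$ give the same $\epsilon$ and all vertices of $P'$ give the same $\epsilon'$. A vertex of $P\cap P'$ rules out $(1,1)$. So $\omega\in Z'$, which proves (i). The restriction $Z'\to Z'_{B_j}$ is injective for $j=1,2$ and constant for all other $j$. Thus $Z'$ is admissible and $\kappa(Z')=|Z'|-1\ge2$, a contradiction.
\end{proof}

One consequence of D-finiteness concerns the degrees of the models.

\begin{cor}
Let $X_\bfn$ be the projective toric variety of $M_\bfn$. If $T$ is independent, then $\sum_\bfn\deg(X_\bfn)\,s^\bfn$ is D-finite.
\end{cor}

\begin{proof}
The rank of $M_\bfn$ is $\delta(\bfn)=\sum_{F\in\calc}\prod_{v\in F}(d_v-1)$, where $d_j=n_j$ for $j\in T$ \cite{HoS02}. By independence, $\delta(\bfn)=c_0+\sum_jc_jn_j$ for integers $c_0$ and $c_j\ge1$. Substitute $(1-t)^{c_j}s_j$ for $s_j$ in $E$ and multiply by $(1-t)^{c_0}$. The result is the D-finite series $\sum_\bfn(1-t)^{\delta(\bfn)}H_\bfn(t)s^\bfn\in\ZZ[t][[s]]$. Now put $t=1$ and use Observation~\ref{o:special}.
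\end{proof}

\section{The singly graded series of a hierarchical model}\label{s:coarse}

We now return to the series $E$ of Maraj and Nagel. It is rational or algebraic whenever $\cale$ is, but the converse requires ruling out cancellation when the $y$-variables are set to $1$. We do this in two situations. The first is when growing vertices are close together.

\begin{prop}\label{p:common}
Suppose that $T$ is independent and that $d_v\ge2$ for all $v\in B$. If two growing vertices have a common neighbor, then $E$ is not rational. If $E$ is algebraic, then at most one fixed vertex has more than one growing neighbor, and such a vertex has two states and exactly two growing neighbors.
\end{prop}

\begin{proof}
Let $a_v$ be the number of growing neighbors of $v\in B$. The functions on $\Omega$ that have sum zero and depend only on $\omega_v$ form a space of dimension $d_v-1$, which lies in $a_v$ of the spaces $U_j$. These spaces are orthogonal for different $v$. Hence $\kappa(\Omega)\ge\sum_v(d_v-1)\max(a_v-1,0)$, and Proposition~\ref{p:overlap} applies to $E_\Omega=E$.
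\end{proof}

The second situation is a path with binary inner vertices. If the path has more than one inner vertex, then $\kappa(\Omega)=0$, and the obstruction appears in a lower-order term of $\ell_\Omega(N)$.

\begin{example}
For the path $1,v_0,v_1,2$ with $T=\{1,2\}$ and $\bfd=(2,2)$, the proof below gives
\[
\ell_\Omega(N)=\tfrac12(N+2)\,4^N-N\binom{2N}N .
\]
The first values are $1$, $4$, $20$. The leading term has a rational generating function, but the correction does not.
\end{example}

\begin{prop}\label{p:path}
Let $\calc$ be the path $1,v_0,\dots,v_r,2$, where $r\ge0$. Let $T=\{1,2\}$, and let $d_{v_i}=2$ for all $i$. Then $E$ is not rational.
\end{prop}

\begin{proof}
By Lemma~\ref{l:words}, it suffices to show that $L_\Omega$ is not rational. The case $r=0$ follows from Proposition~\ref{p:common}, so let $r\ge1$. For $0\le a,b\le N$, the number of $2\times2$ tables with row sums $(a,N-a)$ and column sums $(b,N-b)$ is
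\[
K(a,b)=1+\min(a,b,N-a,N-b).
\]
Put $\beta(a)=\binom Na$. By Observation~\ref{o:glue}, any tables on the edges $v_iv_{i+1}$ that agree on the vertices are marginals of a common table. So $\ell_\Omega(N)=\beta^{\mathsf T}K^r\beta$.

Let $\nabla f(a)=2f(a)-f(a-1)-f(a+1)$, and call $f$ \emph{symmetric} if $f(a)=f(N-a)$. The formula for $K(a,b)$ vanishes at $a=-1$ and at $a=N+1$. For $0\le a\le N$, applying $\nabla$ in $a$ gives $[a=b]+[a=N-b]$. Hence, for symmetric $f$, the function $\frac12Kf$ is the unique function on $\{-1,\dots,N+1\}$ that vanishes at both ends and that $\nabla$ maps to $f$ on $\{0,\dots,N\}$. It is again symmetric. Put $w_i=(\frac12K)^i\beta$.

Define even functions on $\ZZ$ by
\[
\gamma_0(x)=[x=0]\qquad\text{and}\qquad\gamma_i(x)=\frac{(-1)^i}2\binom{|x|+i-1}{2i-1}\quad(i\ge1).
\]
Pascal's rule gives $\nabla\gamma_i=\gamma_{i-1}$. So the symmetric functions $\tilde w_i(a)=\sum_{b=0}^N\gamma_i(a-b)\beta(b)$ satisfy $\nabla\tilde w_i=\tilde w_{i-1}$ and $\tilde w_0=\beta$.

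We claim that there are symmetric polynomials $p_i\in\QQ[a,N]$ such that $w_i=\tilde w_i+2^Np_i$ on $\{0,\dots,N\}$ for all $N$. Take $p_0=0$. Given $p_{i-1}$, choose a symmetric polynomial $p_i$ with $\nabla p_i=p_{i-1}$. This is possible because $\nabla$ maps $\QQ[N][(a-N/2)^2]$ onto itself. We have
\[
\tilde w_i(-1)=\frac{(-1)^i}2\sum_b\binom{b+i}{2i-1}\binom Nb\ \in\ 2^N\QQ[N].
\]
So after adding an element of $\QQ[N]$ to $p_i$, the function $\tilde w_i+2^Np_i$ vanishes at $-1$. By symmetry it also vanishes at $N+1$. The uniqueness statement above now proves the claim.

Pairing $w_r$ with $\beta$ and using Vandermonde's identity, we find a polynomial $P\in\QQ[N]$ with
\[
2^{-r}\ell_\Omega(N)=4^NP(N)+\sum_{x\in\ZZ}\gamma_r(x)\binom{2N}{N+x}.
\]
The function $\gamma_r$ is a polynomial of degree $2r-1$ in $|x|$. The absolute moments of the normalized binomial distribution converge to those of the Gaussian. So the last sum is asymptotic to $c\,4^NN^{r-1/2}$ for some $c\ne0$, and its generating function is not rational by Lemma~\ref{l:test}. The generating function of $4^NP(N)$ is rational. Hence $L_\Omega$ is not rational.
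\end{proof}

We can now determine exactly how far the theorem of Maraj and Nagel extends.

\begin{thm}\label{t:coarse}
For a complex $\calc$ and a nonempty set $T$ of its vertices, the following are equivalent:
\begin{enumerate}[(a)]
\item $E$ is rational for every $\bfd\in\ZZ_{\ge1}^B$;
\item $\cale$ is rational for some $\bfd\in\ZZ_{\ge2}^B$;
\item no induced subcomplex of $\calc$ is a path with at least one edge and both ends in $T$; and
\item $\calc$ is a disjoint union of complexes, each containing at most one vertex of $T$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{t:main}(b) shows that (b) and (d) are equivalent. A shortest path between two distinct growing vertices is induced, so (c) and (d) are equivalent. Propositions~\ref{p:formula} and~\ref{p:ops}(a) hold for all $\bfd$, so together with Observation~\ref{o:special} they show that (d) implies (a).

Suppose that (d) fails. If $T$ is not independent, then (a) fails by Proposition~\ref{p:edge}. Otherwise, choose a shortest path among all paths joining two distinct growing vertices, and say that its ends are $1$ and $2$. It is induced, and its inner vertices are fixed. Put $d_v=2$ for these inner vertices and $d_v=1$ for all other $v\in B$. Divide $E$ by $s_3\cdots s_q$ and put $s_3=\dots=s_q=0$. This keeps the terms in which every vertex off the path has one state, so the result is the series of the path. That series is not rational by Proposition~\ref{p:path}. By Observation~\ref{o:special}, neither is $E$.
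\end{proof}

We have not proved that, for a prescribed $\bfd\in\ZZ_{\ge2}^B$, the series $E$ is rational or algebraic only when $\cale$ is. For rationality, Propositions~\ref{p:edge} and~\ref{p:common} prove this whenever two growing vertices are at distance at most two, and Proposition~\ref{p:path} proves it for binary paths. The case left open is that of a general complex in which the closest two growing vertices are at finite distance at least three. For algebraicity, our only restrictions on $E$ are those in Propositions~\ref{p:edge} and~\ref{p:common}.

\end{document}
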